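# Nowhere to Hide? What pre-trends can certify under staggered adoption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of pre-intervention trends are used to argue that a difference-in-differences estimate has little bias. That argument usually requires an assumption that carries trend differences from before the intervention to after it. We show that staggered adoption can replace this assumption. Suppose the untreated mean outcomes of $n$ cohorts are bounded by $B$ and driven by $r$ unknown factors. The factors may be weak, may first appear at any date, and may be related to adoption timing in any way. Errors may be serially correlated and have scale $\sigma\le B$. For every adoption schedule and horizon $h$, and for $r\le n^{1/10}$, the smallest error in the average effect that the data can rule out has exact order

$$\frac{B K_r}{n}+\sigma r\sqrt{\frac{\log n}{n}},$$

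where $K_r$ is the largest number of cohorts that adopt within $r$ windows of $h+1$ periods. This is also the minimax rate for estimation and for confidence intervals. None of the spanning, incoherence, or factor-strength conditions usual in causal panel models is needed. A polynomial-time estimator attains the rate up to a logarithm without knowing $r$. For continuous nonlinear factor models, we give a necessary and sufficient condition on the schedule for consistency.

## 1 Introduction

Difference-in-differences (DiD) studies rest on a claim about outcomes that are never observed: without the intervention, treated and comparison groups would have moved in parallel. The usual evidence is that they did so beforehand. Bilinski and Hatfield [1] argued that this evidence should take the form of a non-inferiority or equivalence test, which asks whether a large distortion of the treatment effect can be ruled out. Others have developed equivalence tests for event studies [2] and studied inference after a pre-test [3, 4].

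There remains a logical gap. Parallel trends before an intervention do not imply parallel trends after it [5], and the two main responses each fill the gap by assumption.

The first response specifies how violations carry forward. Bilinski and Hatfield use a parametric expanded model, such as a differential linear trend, and name this as a limitation of their approach. Rambachan and Roth [6] bound post-intervention violations, for example by a chosen multiple of the largest pre-intervention violation. Mikhaeil and Harshaw [7] assume such a bound when pre-intervention violations are small, and de Chaisemartin [8] assumes that the size of violations has a stable distribution over time.

The second response attributes violations to a few unknown factors [9]. Here extrapolation enters through side conditions. Typically, pre-intervention factors must span the later ones, or comparison units' loadings must span those of treated units [10–12]. The sharpest results also require strong factors and incoherence [13, 14]. These conditions exclude a factor that is dormant before the intervention and active after it, which is the case a skeptic has in mind. Bias-aware intervals that allow weak factors have been developed for a common regression coefficient [15] and adapted to the average over all treated cells [16].

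This paper makes three contributions for designs in which cohorts adopt at different dates. First, we show that in a factor model, a bound on post-intervention violations in terms of pre-intervention ones can be proved rather than assumed. One cohort's post-intervention period is a later cohort's pre-intervention period, so each factor can escape notice only briefly. Second, we find the exact order of the smallest equivalence threshold that any valid test can certify, for every adoption schedule and horizon, and give a test that attains it. This is our main result (Theorem 1). Third, we give a computable estimator that does not require the number of factors. We also treat nonlinear factor models, without the overlap conditions used in earlier work [17, 18].

Our proofs use a log-determinant argument from stochastic regression and linear bandits [19, 20]. The observation that a nearly triangular matrix of low rank has few large diagonal entries underlies the eluder dimension and Bellman rank in reinforcement learning [21, 22], and Lemma 1 is a version of it. Chen [23] brought online learning to causal panels, bounding the regret of synthetic control relative to the best fixed weights. To our knowledge, the multiscale inequality in Proposition 2, the matching lower bound, and their consequences for DiD are new.

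Section 2 introduces the model, the extrapolation bounds, and the test. Section 3 establishes its validity and optimality. Section 4 covers computation and nonlinear models, and Section 5 discusses implications and limitations. All proofs are in the appendices.

## 2 Testing Framework

### 2.1 Staggered DiD setup, assumptions, and estimand

We observe $n\ge3$ cohorts in periods $t=1,\dots,T$. Cohort $g$ adopts the intervention at date $T_g$, where $T_1<\dots<T_n$. Units that share a date are pooled. The average outcome of cohort $g$ is

$$y_{gt}=\mu_{gt}+\tau_{gt}\,\mathbb I(t\ge T_g)+\epsilon_{gt},$$

where $\mu_{gt}$ is the mean untreated outcome and the treatment effects $\tau_{gt}$ are unrestricted. We treat dates, means, and effects as fixed, so they may be related in any way. For a horizon $h\ge0$ with $T_n+h\le T$, our target is the event study effect

$$\beta=\frac1n\sum_{g=1}^n\tau_{g,T_g+h}.$$

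**Assumption 1 (Bounded factor structure).** *The matrix $(\mu_{gt})$ has rank at most $r$, and $|\mu_{gt}|\le B$ for all $g,t$.*

**Assumption 2 (Clustered errors).** *The error vectors $\epsilon_g=(\epsilon_{g1},\dots,\epsilon_{gT})'$ are independent across cohorts, and $\mathbb E\exp(a'\epsilon_g)\le\exp(\sigma^2\|a\|^2/2)$ for all $a\in\mathbb R^T$.*

Let $\mathcal P$ be the set of models that satisfy both assumptions. Parallel trends, $\mu_{gt}=a_g+c_t$, has rank at most 2. Adding cohort-specific linear trends gives rank at most 3, as does adding cohort-specific exposure to one unobserved shock with an arbitrary time path. For Gaussian errors, Assumption 2 allows each cohort any covariance matrix with eigenvalues at most $\sigma^2$. We do not require a never-treated group.

The schedule will matter through one quantity. Call $h+1$ consecutive periods a *window*, and define

$$K_r=\text{the largest number of adoption dates that $r$ windows can contain.}$$

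Write $k=K_1$. We have $K_r\ge\min(r,n)$ and $K_{pr}\le pK_r$ for integers $p\ge1$. If one cohort adopts in each period, then $K_r=\min\{n,\,r(h+1)\}$.

We will use only the periods $T_j+h$. Define the $n\times n$ matrices

$$Y_{gj}=y_{g,T_j+h},\qquad M_{gj}=\mu_{g,T_j+h},\qquad E_{gj}=\epsilon_{g,T_j+h}.$$

Cell $(g,j)$ is *untreated* if $T_j+h<T_g$. Untreated cells lie below the diagonal, and $Y=M+E$ on them. The missing counterfactual means are the diagonal entries $M_{gg}$. Any candidate $\tilde M$ for $M$ gives the imputation estimator

$$\hat\beta(\tilde M)=\frac1n\sum_g\big(Y_{gg}-\tilde M_{gg}\big).$$

Its error is

$$\hat\beta(\tilde M)-\beta=\frac1n\sum_g\big(M_{gg}-\tilde M_{gg}\big)+\frac1n\sum_gE_{gg}.\tag{1}$$

For matrices, $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ denote the operator, Frobenius, and nuclear norms.

### 2.2 From pre-intervention to post-intervention violations

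Let $A$ be the difference between $M$ and a matrix with parallel trends. Its untreated cells are pre-intervention violations, and its diagonal contains the violations that bias our estimate.

**Proposition 1 (Relative magnitudes under a factor model).** *Let $A$ be an $n\times n$ matrix of rank at most $r$. Suppose its entries are at most $B$ in absolute value, and at most $\eta$ on untreated cells.*

*(a) If $\eta=0$, then $A_{gg}=0$ for all but at most $K_r$ cohorts. The resulting bound $\sum_g|A_{gg}|\le BK_r$ is attained.*

*(b) If $\eta>0$, then for every integer $p\ge1$, all but at most $K_{pr}$ cohorts satisfy*

$$|A_{gg}|\le\sqrt{2pr}\,(B/\eta)^{1/p}\,\eta.$$

The proof is in Appendix A. As an example of part (a), suppose 40 cohorts adopt in consecutive periods, the violation has two factors, and it vanishes before adoption. Then at most four cohorts have a violation at horizon $h=1$.

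In part (b), when $\eta<B$, taking $p=\lceil\log(B/\eta)\rceil$ gives $|A_{gg}|\le e\sqrt{2pr}\,\eta$. Outside a bounded number of cohorts, this is a relative magnitudes restriction of the kind assumed in [6], with a multiplier that we have derived.

### 2.3 A test statistic for noisy pre-trends

Proposition 1 is not enough for inference. Bounding each untreated cell separately gives an $\eta$ of order $\sigma\sqrt{\log n}$, which does not shrink as cohorts are added. We therefore pool cells at every scale. For an $n\times n$ matrix $X$, define

$$Q(X)=\max_{R,J}\frac{\|X_{R,J}\|}{\sqrt{|R|+|J|+\log n}}.$$

The maximum is over intervals $R,J\subseteq\{1,\dots,n\}$ such that every cell of $R\times J$ is untreated, and it is zero if there are none. The function $Q$ is a seminorm that depends only on untreated cells. We will see that $Q(E)$ is of order $\sigma$.

**Proposition 2 (Extrapolation inequality).** *There is a universal constant $C_0$ with the following property. If $1\le r\le3n^{1/10}$ and $A$ is an $n\times n$ matrix of rank at most $r$ with entries in $[-B,B]$, then*

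$$\frac1n\sum_g|A_{gg}|\le C_0\left\{\big(B+Q(A)\big)\frac{K_r}{n}+Q(A)\,r\sqrt{\frac{\log n}{n}}\right\}.$$

The proof, in Appendix B, reconstructs each column of $A$ from earlier columns by ridge regression. Large weights are needed only when the factors move in a new direction. Each such move increases a determinant whose total growth is bounded, so this can happen only rarely.

### 2.4 Equivalence tests on the treatment effect scale

Fix a level $\alpha\in(0,1/4)$, and set

$$q=2\sigma\sqrt{8+\log(2/\alpha)},\qquad q_0=\sigma\sqrt{2\log(4/\alpha)/n}.$$

In place of a single expanded model, we consider every factor model that fits the untreated cells:

$$\mathcal F=\Big\{\tilde M:\ \operatorname{rank}\tilde M\le r,\ \ \max_{g,j}|\tilde M_{gj}|\le B,\ \ Q(Y-\tilde M)\le q\Big\}.$$

Our confidence interval is

$$\mathcal C=\Big[\inf_{\tilde M\in\mathcal F}\hat\beta(\tilde M)-q_0,\ \ \sup_{\tilde M\in\mathcal F}\hat\beta(\tilde M)+q_0\Big],\tag{2}$$

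and it is empty if $\mathcal F$ is empty. A reported estimate $\hat\beta$ *passes* the equivalence test at threshold $\delta$ if $\mathcal C$ is nonempty and lies inside $(\hat\beta-\delta,\hat\beta+\delta)$. A non-inferiority test checks only one endpoint.

## 3 Post-test error and power

Define

$$\rho=\frac{BK_r}{n}+\sigma r\sqrt{\frac{\log n}{n}}.$$

Let $P_0\in\mathcal P$ be the model with $\mu=\tau=0$ and i.i.d. $N(0,\sigma^2)$ errors. Trends are exactly parallel under $P_0$.

**Theorem 1 (Smallest certifiable threshold).** *There are constants $C$ and $n_0$, depending only on $\alpha$, such that the following holds for all $n\ge n_0$, $1\le r\le n^{1/10}$, and $0<\sigma\le B$, and for every adoption schedule and horizon.*

*(a) The interval $\mathcal C$ always has length at most $C\rho$. Under every model in $\mathcal P$, it contains $\beta$ with probability at least $1-\alpha$. On that event, simultaneously for all $\hat\beta$ and $\delta$, the test fails if $|\hat\beta-\beta|\ge\delta$ and passes if $|\hat\beta-\beta|<\delta-C\rho$.*

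*(b) No procedure improves on the order $\rho$:*

1. *Any interval with coverage at least $1-\alpha$ on $\mathcal P$ has length at least $\rho/18$ with $P_0$-probability at least $1-3\alpha$.*
2. *Let $\delta\le\rho/36$. If an estimator and a test satisfy $P(\text{pass and }|\hat\beta-\beta|\ge\delta)\le\alpha$ for all $P\in\mathcal P$, then $P_0(\text{pass})\le3\alpha$.*
3. *For every estimator, some $P\in\mathcal P$ has $P(|\hat\beta-\beta|\ge\rho/36)\ge1/3$.*

The proof is in Appendix C.

### 3.1 Error control after specification search

Part (a) holds for all estimates and thresholds at once. A researcher may therefore try many estimators and choose $\delta$ after seeing the data. The probability of reporting an estimate that passes the test and is wrong by $\delta$ or more remains at most $\alpha$.

### 3.2 Power

Suppose one cohort adopts in each period and each cohort averages $m$ independent units with error scale $\sigma_0$. With $N=mn$ units in total and $r(h+1)\le n$,

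$$\rho=\frac{r(h+1)B}{n}+\sigma_0\,r\sqrt{\frac{\log n}{N}}.$$

The first term comes from the few cohorts in which a factor can hide completely, and larger cohorts do not reduce it. The second is the parametric rate multiplied by $r\sqrt{\log n}$. For fixed $r$, $B$, and $\sigma_0$, arbitrarily small thresholds can eventually be certified if and only if $h=o(n)$.

The logarithm cannot be removed. The lower bound uses factors that grow slowly over time, with loadings whose effect on the data is exactly offset by serial correlation in the errors. It is unchanged if never-treated groups are available, because the construction can give them zero means and independent errors.

## 4 Computation and nonlinear models

### 4.1 Computable procedures

The optimization in Eq. (2) is not convex, but certifying a parallel trends estimate requires only a convex program. Let $\hat M$ minimize $Q(Y-\hat M)$ over matrices $\hat M_{gj}=a_g+c_j$ with entries in $[-B,B]$, and let $\hat Q$ be the minimum. The matrix $M-\hat M$ has rank at most $r+2\le3r$. By Eq. (1), Proposition 2, and Lemma 3 in Appendix C, with probability at least $1-\alpha$,

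$$|\hat\beta(\hat M)-\beta|\le C_0\left\{(2B+\hat Q+q)\frac{K_{3r}}n+3r(\hat Q+q)\sqrt{\frac{\log n}n}\right\}+q_0.\tag{3}$$

If trends are parallel, then $\hat Q\le q$ on the same event, and the right side has the optimal order $\rho$.

When trends are not parallel, we can still estimate the effect.

**Proposition 3 (Estimation with an unknown number of factors).** *There is an estimator, computed from $O(n)$ singular value decompositions and ridge regressions, that uses $B$, $\sigma$, and $\alpha$ but not $r$. Under the conditions of Theorem 1 and every model in $\mathcal P$, its error is at most $C\rho\log n$ with probability at least $1-\alpha$, where $C$ depends only on $\alpha$.*

The estimator combines two familiar tools. It denoises untreated rectangles by singular value thresholding [24]. It then predicts each cohort's counterfactual from its own history, with weights learned from later adopters, as in the horizontal regressions described in [9]. Appendix D gives the construction and proof.

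### 4.2 Nonlinear factor models

Now replace the rank restriction with the following condition, for a given function $\mathcal N$: for every $\omega>0$, the columns of $M$ can be split into at most $\mathcal N(\omega)$ classes, within which any two columns differ by at most $\omega$ in every entry.

This covers $\mu_{gt}=f(u_g,v_t)$, and cohort averages of such terms, whenever $f$ is continuous and the latent types lie in compact metric spaces. By uniform continuity, $\mathcal N$ depends only on $f$ and those spaces. The types themselves may be arranged in any way.

**Proposition 4 (Consistency without overlap).** *Fix $B$, $\sigma$, $\alpha$, and a function $\mathcal N\ge2$. Along any sequence of schedules and horizons with $n\to\infty$, there are intervals with coverage at least $1-\alpha$ on this class and length tending to zero if and only if $K_1/n\to0$.*

The proof is in Appendix E.

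## 5 Discussion

When all treated units adopt at once, a single factor can leave pre-intervention trends untouched and shift the estimate by as much as $B$. When adoption is spread over many windows, the same factor model makes pre-intervention trends informative about short-run bias. Theorem 1 says how informative they are.

### 5.1 Implementing the framework

1. Choose the horizon and compute $K_r/n$ from the schedule. If $BK_r/n$ exceeds the bias one can tolerate, more units per cohort will not help.
2. Specify $B$ and $\sigma$, and compute Eq. (2) or Eq. (3) for several values of $r$.
3. Report the largest $r$ for which the estimate passes.

### 5.2 Threshold choice

A threshold far below $\rho$ will rarely be met by a valid test, even when trends are parallel. The number of factors is a sensitivity parameter: Theorem 1(b) applies at a model of rank zero, so data that look simple do not justify a smaller $r$. Because Proposition 2 bounds the sum of absolute violations, it also covers weighted averages of cohort effects, with the bound multiplied by $n$ times the largest weight.

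### 5.3 Limitations

We establish rates. The constants in our proofs are large, so Eq. (3) is mainly of theoretical interest at typical numbers of cohorts. The interval in Eq. (2) does not use $C_0$ and is valid for every $n\ge3$ and $r$, but we have not studied its length numerically. We require bounds $B$ and $\sigma$. Our error guarantee concerns the joint probability of passing and being wrong, and it is not conditional on passing.

The assumptions also have content. They exclude anticipation and selection on transitory errors. They generally exclude a confounder that follows each cohort's own adoption date, such as a second policy adopted at the same time, because that pattern has high rank.

## Appendix A. Nearly triangular matrices

**Lemma 1 (Few large diagonal blocks).** *Let $A$ have rank at most $r$ and be partitioned into a square array of blocks $A_{ab}$. Suppose $\|A_{ab}\|\le H$ for all $a,b$, and $\|A_{ab}\|\le\eta$ for $b<a$, where $H,\eta>0$. For each integer $p\ge1$, fewer than $pr$ diagonal blocks satisfy*

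$$\|A_{aa}\|>\sqrt{2pr}\,(H/\eta)^{1/p}\,\eta.$$

*Proof.* Suppose not, and keep only the rows and columns of $m=pr$ such blocks. Write the resulting matrix as $UV'$, where $V$ has at most $r$ columns and they are orthonormal. Then $A_{ab}=U_aV_b'$ and $\|U_a\|^2\le mH^2$.

Set $\lambda=\eta^2/H^2$ and $S_a=\lambda I+\sum_{b<a}V_b'V_b$. We have

$$\|U_aS_a^{1/2}\|^2=\Big\|\lambda U_aU_a'+\sum_{b<a}A_{ab}A_{ab}'\Big\|\le2m\eta^2.$$

Since $\|A_{aa}\|\le\|U_aS_a^{1/2}\|\,\|S_a^{-1/2}V_a'\|$, it follows that $\|S_a^{-1/2}V_a'\|^2>x$, where $x=\lambda^{-1/p}$. Hence $\det S_{a+1}>(1+x)\det S_a$. As $S_1=\lambda I$ and $S_{m+1}=(1+\lambda)I$,

$$(1+1/\lambda)^r\ge\frac{\det S_{m+1}}{\det S_1}>(1+x)^{pr}\ge(1+x^p)^r=(1+1/\lambda)^r,$$

a contradiction. ∎

*Proof of Proposition 1.* Scan the cohorts that violate the claimed bound in order of adoption. Keep the first, and then keep a cohort whenever its date exceeds the last kept date by more than $h$. If $m$ cohorts are kept, all the violating cohorts adopt within $m$ windows, so there are at most $K_m$ of them.

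In the principal submatrix on the kept cohorts, every cell below the diagonal is untreated. If $\eta=0$, this submatrix is triangular with nonzero diagonal, so $m\le r$. If $\eta>0$, Lemma 1 with blocks of size one gives $m<pr$.

For attainment, choose $r$ windows containing $K_r$ dates. Split those cohorts into disjoint sets $G_1,\dots,G_r$, each adopting within one window, and set

$$A=B\sum_{i=1}^r\mathbf 1_{G_i}\mathbf 1_{G_i}'.\tag{A.1}$$

If $g,j\in G_i$, then $T_g\le T_j+h$. Thus $A$ vanishes on untreated cells, and its trace is $BK_r$. ∎

## Appendix B. The extrapolation inequality

**Lemma 2 (Ridge weights).** *Let $A$ be a square matrix of size at most $n$ and rank at most $r$, with entries in $[-B,B]$. Partition its indices into ordered groups $P_1,\dots,P_m$. There are numbers $d_a\ge0$ with $\sum_ad_a\le4r\log n$, and all but at most $6r\log n$ groups can be labeled regular, so that the following holds. Each $g\in P_a$ has a weight vector $w_g$, supported on earlier groups and equal to zero if $P_a$ is irregular, such that:*

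1. *if $g$ is in a regular group, then $|A_{ig}-\sum_jA_{ij}w_{gj}|\le B/n$ for every row $i$;*
2. *$\sum_g\|w_g\|^2\le6r\log n$;*
3. *if $J$ is a run of consecutive groups and $R$ is a run that immediately follows it, then*
$$\big\|(w_{gj})_{g\in R,\,j\in J}\big\|_*\le\sqrt2\,\min\Big\{r,\sum_{a:\,P_a\subseteq J\cup R}d_a\Big\}.$$

*Proof.* The case $A=0$ is trivial. Otherwise write $A_{ij}=u_i'v_j$ in dimension at most $r$, with $\sum_jv_jv_j'=I$. Then $\|u_i\|\le B\sqrt n$. Set $\lambda=n^{-3}$ and

$$D_a=\sum_{j\in P_a}v_jv_j',\qquad S_a=\lambda I+\sum_{b<a}D_b,\qquad d_a=\log\frac{\det S_{a+1}}{\det S_a}.$$

Then $\sum_ad_a\le r\log(1+n^3)\le4r\log n$. Call $P_a$ regular if $d_a\le\log2$. At most $6r\log n$ groups are irregular.

For a regular group, the eigenvalues $x_i$ of $S_a^{-1/2}D_aS_a^{-1/2}$ lie in $[0,1]$, because $d_a=\sum_i\log(1+x_i)$. For $g$ in such a group and $j$ in an earlier group, define

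$$w_{gj}=v_g'S_a^{-1}v_j.$$

For part 1, the difference equals $\lambda u_i'S_a^{-1}v_g$. Since $S_a\succeq\lambda I$ and $v_g'S_a^{-1}v_g\le1$, its absolute value is at most $\sqrt\lambda\,\|u_i\|\le B/n$.

For part 2, we have $\|w_g\|^2\le v_g'S_a^{-1}v_g$. Summing over $g\in P_a$ gives at most $\sum_ix_i\le d_a/\log2$.

For part 3, let $S_-$, $S$, and $S_+$ be the values of $S_a$ at the start of $J$, at the start of $R$, and just after $R$. The weight matrix equals $FG'$. Here $G$ has rows $(S^{-1/2}v_j)'$, and $F$ has rows $(S^{1/2}S_a^{-1}v_g)'$ for regular groups and zero rows otherwise. First,

$$\|G\|_F^2=\operatorname{tr}(I-S^{-1}S_-).$$

Next, $x\le2\{1-(1+x)^{-1}\}$ on $[0,1]$, so every regular group satisfies

$$S_a^{-1}D_aS_a^{-1}\preceq2\big(S_a^{-1}-S_{a+1}^{-1}\big).$$

The right side is positive semidefinite for irregular groups too. Telescoping over $R$ gives

$$\|F\|_F^2\le2\operatorname{tr}(I-S_+^{-1}S).$$

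Finally, if $0\prec X_1\preceq X_2$, then $\operatorname{tr}(I-X_2^{-1}X_1)\le\min\{r,\log(\det X_2/\det X_1)\}$, because $1-x\le\min\{1,-\log x\}$ on $(0,1]$. Part 3 follows from $\|FG'\|_*\le\|F\|_F\|G\|_F$. ∎

**Waves and rectangles.** Cut the calendar into consecutive windows. A *wave* is the nonempty set of cohorts adopting in one of them, so it is an interval of at most $k$ indices. We treat even-numbered and odd-numbered windows separately. Let $P_1,\dots,P_m$ be the waves of one parity, in order. If $b<a$, every cell of $P_a\times P_b$ is untreated.

Let $L=\lceil\log_2n\rceil\le3\log n$. Consider the dyadic intervals $I\subseteq\{1,\dots,2^L\}$ of lengths $s=2,4,\dots,2^L$. Let $J_I$ be the union of the waves whose first index lies in the left half of $I$, and define $R_I$ likewise for the right half. Discard $I$ if either set is empty. These rectangles have three properties:

- The sets $R_I\times J_I$ partition $\bigcup_{b<a}P_a\times P_b$.
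- For each $s$, there are at most $2n/s$ of them, and the ranges $[\min J_I,\max R_I]$ are disjoint.
- Each range contains $\ell_I\le s+k$ indices.

If $(g,j)$ is untreated, so is every $(g',j')$ with $g'\ge g$ and $j'\le j$. The smallest product of intervals containing $R_I\times J_I$ is therefore untreated. Hence, for every matrix $X$,

$$\|X_{R_I,J_I}\|\le Q(X)\sqrt{\ell_I+\log n}.\tag{B.1}$$

*Proof of Proposition 2.* It suffices to bound the sum over the waves of one parity. Write $Q=Q(A)$ and

$$\eta=Q\sqrt{2k+\log n}+kB/\sqrt n.$$

Apply Lemma 2 to the principal submatrix on these waves.

*Regular waves.* Let $W_I$ be the weight matrix on $R_I\times J_I$. Use part 1 with $i=g$, multiply by the sign of $A_{gg}$, and sum. Changing the signs of rows does not change a nuclear norm, so

$$\sum_{g\text{ regular}}|A_{gg}|\le B+\sum_I\|A_{R_I,J_I}\|\,\|W_I\|_*.$$

By Eq. (B.1), the operator norm is at most $Q\sqrt s+\eta$ when $|I|=s$. By part 3,

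$$\sum_{|I|=s}\|W_I\|_*\le\sqrt2\,r\min\{2n/s,\ 4\log n\}.$$

The terms $\sqrt s\min\{2n/s,4\log n\}$ are at most $\sqrt{8n\log n}$. They decay geometrically, with ratio $2^{-1/2}$, on either side of $s=n/(2\log n)$. Summing over the $L$ scales gives

$$\sum_{g\text{ regular}}|A_{gg}|\le B+28\,rQ\sqrt{n\log n}+17\,r\eta\log^2n.$$

*Irregular waves.* Apply Lemma 1 with the waves as blocks, $H=kB$, and $p=16$. Blocks below the diagonal have norm at most $\eta$, and $H/\eta\le\sqrt n$. Thus fewer than $16r$ waves have $\|A_{aa}\|>\sqrt{32r}\,n^{1/32}\eta$. These waves contribute at most $BK_{16r}\le16BK_r$.

Every other wave satisfies

$$\sum_{g\in P_a}|A_{gg}|\le\|A_{aa}\|_*\le r\sqrt{32r}\,n^{1/32}\eta,$$

and at most $6r\log n$ waves are irregular.

*Combining the bounds.* The total for one parity is at most

$$17BK_r+28\,rQ\sqrt{n\log n}+51\,r^{5/2}n^{1/32}(\log n)^2\,\eta.$$

It remains to absorb the last term, in which $\eta\le Q\sqrt{3k\log n}+kB/\sqrt n$. Because $r\le3n^{1/10}$ and $\tfrac15+\tfrac1{32}<\tfrac14$, there is a universal $C$ with

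$$r^{5/2}n^{1/32}(\log n)^{5/2}\sqrt k\le C\sqrt{rk}\,n^{1/4}\le C\big(r\sqrt n+k\big).\tag{B.2}$$

Also $r^{5/2}n^{1/32}(\log n)^2\le C\sqrt n$. The last term is therefore at most a universal multiple of $Qr\sqrt n+(Q+B)k$. Since $k\le K_r$, dividing by $n$ completes the proof. ∎

## Appendix C. Validity and optimality

**Lemma 3 (Size of the noise).** *Under Assumption 2, with probability at least $1-\alpha$, both $Q(E)\le q$ and $|n^{-1}\sum_gE_{gg}|\le q_0$.*

*Proof.* We use two standard facts [25, Sections 4.2 and 4.4]. The unit sphere of $\mathbb R^a$ has a $1/4$-net with at most $9^a$ points. For an $a\times b$ matrix $X$, we have $\|X\|\le2\max x'Xy$, with the maximum over two such nets.

For unit vectors $x,y$, Assumption 2 gives $P(x'E_{R,J}\,y>t)\le e^{-t^2/(2\sigma^2)}$. A given $a\times b$ rectangle therefore has norm above $q\sqrt{a+b+\log n}$ with probability at most

$$9^{a+b}\exp\Big\{-\big(4+\tfrac12\log(2/\alpha)\big)(a+b+\log n)\Big\}\le\frac{\alpha}{2n^4}.$$

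There are at most $n^4$ rectangles. The bound on the diagonal average fails with probability at most $2\exp\{-nq_0^2/(2\sigma^2)\}=\alpha/2$. ∎

*Proof of Theorem 1(a).* On the event in Lemma 3, $M\in\mathcal F$, so Eq. (1) gives $\beta\in\mathcal C$.

The difference $A$ between any two members of $\mathcal F$ has rank at most $2r$, entries in $[-2B,2B]$, and $Q(A)\le2q$. By Proposition 2, the length of $\mathcal C$ is at most

$$C_0\Big\{(2B+2q)K_{2r}/n+4qr\sqrt{(\log n)/n}\Big\}+2q_0.$$

This is at most $C\rho$, because $\sigma\le B$ and $K_{2r}\le2K_r$. The statements about the test follow from $\beta\in\mathcal C$ and this length bound. ∎

**Lemma 4 (Undetectable violations).** *Let $1\le r\le n^{1/10}$ and $0<\sigma\le B$. There is a prior distribution over models under which the marginal distribution of the data is exactly $P_0$. With prior probability at least $1-\gamma_n$, the model belongs to $\mathcal P$ and has $|\beta|\ge\rho/18$, where $\gamma_n=12/n+n^{-1/20}+2n^{-9/10}$.*

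*Proof.* In both constructions, $\mu_{gt}=0$ outside the periods $T_j+h$. We also set $\tau_{gt}=-\mu_{gt}$ for $t\ge T_g$. Treated outcomes then have mean zero, and $\beta=-n^{-1}\sum_gM_{gg}$.

If $BK_r/n\ge\rho/2$, take $M$ from Eq. (A.1) and i.i.d. $N(0,\sigma^2)$ errors. The data have distribution $P_0$, and $|\beta|=BK_r/n$.

Otherwise $\sigma r\sqrt{(\log n)/n}\ge\rho/2$. Draw $z_1,\dots,z_n$ independently from $N(0,I_r)$. Let $\kappa^2=r\log n/(20n)$ and $S_1=I_r$, and define recursively

$$u_g=\sigma S_g^{-1/2}z_g,\qquad v_g=\kappa\,S_g^{1/2}\frac{z_g}{\|z_g\|},\qquad S_{g+1}=S_g+v_gv_g'.$$

Set $M_{gj}=u_g'v_j$, which has rank at most $r$.

Let $V_g$ have rows $v_j'$ for those $j$ with $(g,j)$ untreated. All such $j$ are less than $g$, so $V_g'V_g\preceq S_g$. On these cells, give cohort $g$ centered Gaussian errors with covariance

$$\sigma^2\big(I-V_gS_g^{-1}V_g'\big),$$

which lies between $0$ and $\sigma^2I$. Give all its other periods independent $N(0,\sigma^2)$ errors. Given $z_1,\dots,z_n$, make the errors independent across cohorts. Assumption 2 then holds.

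*Distribution of the data.* Given $z_1,\dots,z_n$, the cohorts are independent, and the distribution of cohort $g$ depends only on $z_1,\dots,z_g$. It depends on $z_g$ only through the mean $V_gu_g$. Given $z_1,\dots,z_{g-1}$, this mean is $N(0,\sigma^2V_gS_g^{-1}V_g')$.

Integrating out $z_n$ therefore makes the data of cohort $n$ distributed as $N(0,\sigma^2I_T)$, whatever the values of $z_1,\dots,z_{n-1}$. After this step, $z_{n-1}$ appears only in the distribution of cohort $n-1$, so we can integrate it out in the same way. Continuing down to $z_1$ gives $P_0$.

*Size of the effect.* We have $M_{gg}=\sigma\kappa\|z_g\|$. Also $\mathbb E\|z_g\|\ge\mathbb E\|z_g\|_1/\sqrt r=\sqrt{2r/\pi}$ and $\operatorname{Var}\|z_g\|\le r$. By Chebyshev's inequality, with probability at least $1-12/n$,

$$|\beta|\ge\frac{\sigma\kappa\sqrt r}{2}\ge\frac{\sigma r}{9}\sqrt{\frac{\log n}{n}}\ge\frac{\rho}{18}.$$

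*Boundedness.* The direction of $z_g$ is uniform and independent of $S_g$, so

$$\mathbb E\operatorname{tr}S_{n+1}=r(1+\kappa^2/r)^n\le rn^{1/20}.$$

By Markov's inequality, $\operatorname{tr}S_{n+1}\le rn^{1/10}$ except with probability $n^{-1/20}$. By a union bound over coordinates, $\max_g\|z_g\|^2\le4r\log n$ except with probability $2n^{-9/10}$. On these events, since $I\preceq S_g\preceq S_{n+1}$,

$$M_{gj}^2\le\sigma^2\|z_g\|^2\kappa^2\operatorname{tr}S_{n+1}\le\tfrac15\,\sigma^2n^{-3/5}\log^2n\le\sigma^2\le B^2.$$

Thus Assumption 1 holds. ∎

*Proof of Theorem 1(b).* Choose $n_0$ so that $\gamma_n\le\alpha$ for $n\ge n_0$. Draw a model from the prior in Lemma 4, and then draw the data. Let $\mathcal G$ be the event that the model is in $\mathcal P$ and $|\beta|\ge\rho/18$. The data have marginal distribution $P_0$, whose effect is zero.

A valid interval misses $0$ with probability at most $\alpha$. The probability that $\mathcal G$ occurs and the interval misses $\beta$ is also at most $\alpha$. With probability at least $1-3\alpha$, therefore, $\mathcal G$ occurs and the interval contains both points. This proves the first claim.

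On $\mathcal G$, any $\hat\beta$ is at least $\rho/36$ from $0$ or from $\beta$. For a valid test, this gives $P_0(\text{pass})\le2\alpha+\gamma_n\le3\alpha$. For an estimator, it gives

$$2\sup_{P\in\mathcal P}P\big(|\hat\beta-\beta|\ge\rho/36\big)\ge1-\gamma_n>\tfrac34,$$

which proves the last claim. ∎

## Appendix D. The rank-adaptive estimator

Use the waves and rectangles of Appendix B, separately for each parity.

1. On each rectangle $R_I\times J_I$, replace every singular value $x$ of $Y_{R_I,J_I}$ by $\max(x-t_I,0)$, where $t_I=q\sqrt{\ell_I+\log n}$. Call the resulting array $Z$.
2. Set $\zeta=B+2q\sum_s\sqrt{s+k+\log n}$, summing over $s=2,4,\dots,2^L$.
3. For cohort $g$, let $J$ contain the earlier waves and $R$ the later waves of the same parity. Compute
$$\hat w=\arg\min_w\ \|Z_{R,g}-Z_{R,J}w\|^2+\zeta^2\|w\|^2.$$
Let $\hat M_{gg}$ be $Z_{g,J}\hat w$, truncated to $[-B,B]$. Empty sums are zero.

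The estimator is $n^{-1}\sum_g(Y_{gg}-\hat M_{gg})$.

*Proof of Proposition 3.* Work on the event in Lemma 3 and fix a parity. Constants $C$ depend only on $\alpha$.

*Denoising.* Let $\Xi$ equal $Z-M$ on the rectangles and zero elsewhere. Eq. (B.1) gives $\|E_{R_I,J_I}\|\le t_I$, so $Z_{R_I,J_I}$ has rank at most $r$ by Weyl's inequality. Thus $\Xi_{R_I,J_I}$ has rank at most $2r$ and norm at most $2t_I$.

There are at most $2n$ rectangles, and $\sum_I\ell_I\le nL$. Rectangles of the same scale share no rows or columns. Since $\zeta\ge q\sqrt n$, we obtain

$$\|\Xi\|\le\zeta,\qquad\|\Xi\|_F^2\le8r\sum_It_I^2\le40\,rq^2n\log n\le40\,r\zeta^2\log n.$$

*Weights.* Apply Lemma 2 to the principal submatrix of $M$ on these waves. This gives weights $w_g$ on earlier waves. Apply it again to the transpose, with the waves in reverse order. This gives weights $o_g$ on later waves. At most $12r\log n$ waves are irregular in either application. By truncation, they contribute at most $CBK_r\log n$ to $\sum_g|\hat M_{gg}-M_{gg}|$.

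*Prediction.* For any remaining $g$, define

$$a_g=\|\Xi_{g,J}\|+\zeta\|o_g\|+B/\sqrt n,\qquad b_g=\|\Xi_{R,g}\|+\zeta\|w_g\|+B/\sqrt n.$$

Part 1 of Lemma 2 gives $\|Z_{R,g}-Z_{R,J}w_g\|\le b_g$, so the ridge objective at $w_g$ is at most $2b_g^2$. It follows that

$$\|Z_{R,g}-Z_{R,J}\hat w\|+\zeta\|\hat w\|\le2b_g,\qquad\text{and hence}\qquad\|M_{R,g}-M_{R,J}\hat w\|\le3b_g.$$

Now decompose the error:

$$Z_{g,J}\hat w-M_{gg}=(Z_{g,J}-o_g'M_{R,J})\hat w+o_g'(M_{R,J}\hat w-M_{R,g})+(o_g'M_{R,g}-M_{gg}).$$

By part 1 applied to $o_g$, the three terms are bounded in absolute value by $2b_g(\|\Xi_{g,J}\|+B/\sqrt n)/\zeta$, by $3b_g\|o_g\|$, and by $B/n$. Thus

$$|\hat M_{gg}-M_{gg}|\le3a_gb_g/\zeta+B/n.$$

Part 2 of Lemma 2, the bound on $\|\Xi\|_F$, and $\zeta\ge B$ show that $\sum_ga_g^2$ and $\sum_gb_g^2$ are each at most $Cr\zeta^2\log n$. By the Cauchy–Schwarz inequality, the remaining cohorts contribute at most $Cr\zeta\log n$.

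Finally, by Eq. (B.2) and $\sigma\le B$,

$$r\zeta\le rB+C\sigma\big(r\sqrt n+r\sqrt k\log^{3/2}n\big)\le C\big(BK_r+\sigma r\sqrt n\big)\le Cn\rho.$$

Add the two parities and apply Eq. (1). ∎

## Appendix E. Nonlinear factor models

*Proof of Proposition 4.* For necessity, take Eq. (A.1) with $r=1$. This matrix has at most two distinct columns, so it belongs to the class. As in Lemma 4, it yields data distributed as $P_0$ with $|\beta|=Bk/n$. Every valid interval therefore has length at least $Bk/n$ with $P_0$-probability at least $1-2\alpha$.

For sufficiency, use Eq. (2), with the column condition in place of the rank restriction in $\mathcal F$. Coverage follows from Lemma 3.

Let $A$ be the difference of two members of $\mathcal F$, and fix $\omega>0$. Then $Q(A)\le2q$. The columns of $A$ fall into at most $\mathcal N(\omega)^2$ classes, within which columns differ by at most $2\omega$ in each entry. Let $\ell=\lceil\sqrt n\rceil$. A class with fewer than $\ell$ members contributes at most $2B\ell$ to $\sum_g|A_{gg}|$.

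For any other class, let $J$ be its first $\ell$ members and let $j^*=\max J$. Members $g<j^*+k$ contribute at most $2B(\ell+k)$. For the rest, $A_{gg}$ is within $2\omega$ of $\ell^{-1}\sum_{j\in J}A_{gj}$.

The rectangle $\{j^*+k,\dots,n\}\times\{1,\dots,j^*\}$ is untreated, since no window contains $k+1$ dates. On this rectangle, $A$ has norm at most $2q\sqrt{2n}$. Hence

$$\sum_{g\ge j^*+k}\Big|\frac1\ell\sum_{j\in J}A_{gj}\Big|\le\sqrt n\cdot\frac{2q\sqrt{2n}}{\sqrt\ell}\le\frac{3qn}{\sqrt\ell}.$$

Summing over classes,

$$\frac1n\sum_g|A_{gg}|\le2\omega+\mathcal N(\omega)^2\left\{\frac{2B(\ell+k)}n+\frac{3q}{\sqrt\ell}\right\}.$$

If $k/n\to0$, the second term tends to zero for each $\omega$. Since $\omega$ is arbitrary and $q_0\to0$, the length of $\mathcal C$ tends to zero. ∎
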